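\documentclass[a4paper,12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\Om}{\Omega_{\mathrm m}}
\newcommand{\tin}{t_{\mathrm{in}}}
\newcommand{\LE}{\Lambda_{\mathrm E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{The Scale Invariant Vacuum Paradigm without Symmetry:\\
\Large The Gauge of an Arbitrary Big-Bang Universe\\ and Exact Limits on the Growth of Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Scale Invariant Vacuum (SIV) paradigm rests on the gauge $\lambda=t_0/t$, which has so far been derived for homogeneous and isotropic space. This paper removes both assumptions. The gauge exists in a spacetime exactly when every event has a finite age. It is then unique up to normalization and given in closed form. Wherever it is smooth, it removes the cosmological constant from the field equations for any matter. The full tensor form of the vacuum condition, by contrast, admits neither dust nor radiation.

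The gauge is then applied to density fluctuations. The published SIV growth equation, previously integrated numerically, is solved exactly for every shape parameter $n$. For $n=2$, growth exceeds the Einstein--de Sitter law by at most the optimal factor $20\pi/(27\sqrt3)\approx1.344$. A nonlinear bound is also proved, without symmetry and with vorticity allowed. It keeps a perturbation of amplitude $10^{-5}$ at $z=1376$ below $0.015$ today. The reported rapid growth of structure without dark matter therefore does not follow from the SIV equations.
\end{abstract}

\tableofcontents

\section{Motivation}

Gueorguiev and Maeder have reviewed the SIV paradigm and its applications in \cite{review}. The theorem on which their applications rest concerns the conformal factor $\lambda$ between the Einstein metric and the metric of the Weyl Integrable Geometry. In homogeneous and isotropic space it gives
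\begin{equation}
\LE=3\,\frac{\dot\lambda^2}{\lambda^4},\qquad \lambda=\frac{t_0}{t},\qquad t_0=\sqrt{3/\LE},
\label{old}
\end{equation}
and the cosmological constant $\LE$ drops out of the Friedmann equations \cite{Maeder17,action}. The review closes by asking that this form of $\lambda$ be derived from the basic tenets of the theory.

The first aim here is to establish \eqref{old} with no symmetry. The second is to determine what the theory then predicts for the growth of structure. Section~2 constructs the gauge (Theorem~\ref{T1}) and shows that the stronger tensor condition cannot replace it (Theorem~\ref{T2}). Section~3 treats linear growth (Theorem~\ref{T3}) and nonlinear growth (Theorem~\ref{T4}). Section~4 gives the conclusions. All results are analytic.

\subsection{Scale Invariance and Inhomogeneous Matter}

An inhomogeneous universe has no evident cosmic time, so the meaning of $t$ in \eqref{old} has to be specified. There is also a circularity: $t$ is time measured in the Weyl frame, and the metric of that frame depends on $t$ through $\lambda$.

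These points matter for structure formation. The numerical solutions of \cite{growth}, reproduced in \cite{review}, grow as $\delta\propto a^s$ with $s$ between $2.7$ and $3.9$. They turn a contrast of $10^{-5}$ at recombination into nonlinear structure at redshifts near $10$. This result is still cited as a success of the theory \cite{CM26}. It is corrected below.

\subsection{Earlier Work on Conformal Gauges and on Growth}

The scale covariant field equations, and their conformal relation to Einstein's, are due to Dirac \cite{Dirac} and Canuto et al.\ \cite{Canuto}. Banik and Kroupa \cite{BK} tested the SIV dynamics in the Solar System and questioned whether $\lambda$ carries new physics.

The construction below uses the cosmological time function of Andersson, Galloway and Howard \cite{AGH}. Benedetti and Bonsante rescaled three-dimensional spacetimes by functions of that time \cite{BB}. Fixing a conformal factor through the norm of a gradient is also the idea of mimetic gravity \cite{CM13}. Theorem~\ref{T2} applies the classical method of Brinkmann \cite{Brinkmann} (see also \cite{KR}) to the SIV equation.

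For $n=0$, the solution in Theorem~\ref{T3} is the known $\Lambda$CDM growth function \cite{Heath} in another time variable. The use of absolutely summable Fourier series in Lagrangian coordinates is taken from Zheligovsky and Frisch \cite{ZF} and Rampf, Villone and Frisch \cite{RVF}. Their cosmological results use Taylor series for curl-free data posed at $a=0$. Theorem~\ref{T4} uses a comparison argument, and it allows independent density and velocity data at any epoch.

\section{Mathematical Framework}

The signature is $(-,+,+,+)$. Units are chosen so that $c=t_0=1$, and hence $\LE=3$. Primes denote the Einstein frame.

\subsection{The Einstein Frame and the Weyl Frame}

Let $(M,g')$ be a smooth, time-oriented, four-dimensional spacetime. For a positive function $\lambda$, put
\[
t=1/\lambda,\qquad g=t^2g',\qquad \kappa_\mu=\partial_\mu\ln t .
\]
For now $t$ is only a name for $1/\lambda$. As in \cite{Canuto,growth}, $T_{\mu\nu}$ is the same in both frames, so $\varrho'=t^2\varrho$. Let $\nabla$ be the Levi-Civita connection of $g$, and write $|\nabla t|^2=g^{\mu\nu}\partial_\mu t\,\partial_\nu t$. The conformal transformation law of the Einstein tensor reads
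\begin{gather}
G'_{\mu\nu}+\LE g'_{\mu\nu}=G_{\mu\nu}+\mathcal V_{\mu\nu},\label{conf}\\
\mathcal V_{\mu\nu}=\frac2t\left(\nabla_\mu\nabla_\nu t-g_{\mu\nu}\Box t\right)+\frac{3}{t^2}\left(|\nabla t|^2+1\right)g_{\mu\nu}.\label{V}
\end{gather}
The field equation sets \eqref{conf} equal to $8\pi G\,T_{\mu\nu}$.

The vacuum equation of \cite[Sect.~2.3.2]{review}, written in this signature, is $\mathcal V_{\mu\nu}=0$. The covariant form of the first relation in \eqref{old} is the scalar condition
\begin{equation}
\LE=-3\lambda^{-4}g^{\mu\nu}\partial_\mu\lambda\,\partial_\nu\lambda,
\qquad\text{that is,}\qquad |\nabla t|^2=-1 .
\label{eik}
\end{equation}

\subsection{The SIV Gauge of an Arbitrary Big-Bang Universe}

Curves are taken to be piecewise $C^1$, timelike and future directed. The \emph{age} of an event $x$ is the supremum of the lengths of the curves that end at $x$. Its value for $g'$ is the cosmological time $\tau'(x)$.

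Following \cite{AGH}, $\tau'$ is called \emph{regular} if it is finite and tends to zero along every past-inextendible causal curve. Theorem~1.2 of \cite{AGH} states that a regular $\tau'$ is locally Lipschitz and has first and second derivatives almost everywhere. It also states that every event is the endpoint of a unit-speed timelike geodesic along which $\tau'$ equals the proper time.

In the homogeneous SIV models, $t-\tin$ is the age measured with $g$, where $\tin>0$ marks the Big Bang. This property makes sense without symmetry. Call a function $t:M\to(0,\infty)$, measurable along curves, an \emph{SIV gauge} with origin $\tin>0$ if
\begin{equation}
t(x)=\tin+\sup_{\gamma\to x}\int_\gamma t\,ds'\qquad\text{for all }x\in M.
\label{fix}
\end{equation}
The supremum is over curves ending at $x$. Since $ds=t\,ds'$, this says precisely that $\lambda=1/(\tin+\text{age in the Weyl frame})$.

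\begin{thm}\label{T1}
Fix $\tin>0$.
\begin{enumerate}
\item[(i)] An SIV gauge exists if and only if $\tau'$ is finite everywhere. It is then unique, and
\begin{equation}
t=\tin\,e^{\tau'},\qquad \lambda=\tin^{-1}e^{-\tau'} .
\label{gauge}
\end{equation}
\item[(ii)] If $\tau'$ is regular, the gauge is locally Lipschitz. It satisfies \eqref{eik} wherever it is differentiable, hence almost everywhere.
\item[(iii)] Conversely, let $t>0$ be a $C^1$ solution of \eqref{eik} that increases towards the future and tends to $\tin$ along every past-inextendible timelike curve. Then $t$ is the SIV gauge.
\item[(iv)] If $\tau'$ is regular, then on any open set where the gauge is $C^2$, Einstein's equation with $\LE$ is equivalent to
\begin{equation}
G_{\mu\nu}+\frac2t\left(\nabla_\mu\nabla_\nu t-g_{\mu\nu}\Box t\right)=8\pi G\,T_{\mu\nu}.
\label{field}
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
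(i) Suppose that $\tau'$ is finite. Let $\gamma:[0,L]\to M$ end at $x$ and be parametrized by $g'$-length. Concatenation of curves gives
\begin{equation}
s\le\tau'(\gamma(s))\le\tau'(x)-(L-s).
\label{squeeze}
\end{equation}
Let $\chi\ge0$ be continuous and nondecreasing. By \eqref{squeeze}, $\int_\gamma\chi(\tau')\,ds'$ lies between $\int_0^L\chi$ and $\int_0^{\tau'(x)}\chi$. Since $L$ can approach $\tau'(x)$,
\begin{equation}
\sup_{\gamma\to x}\int_\gamma\chi(\tau')\,ds'=\int_0^{\tau'(x)}\chi(\sigma)\,d\sigma .
\label{key}
\end{equation}
The choice $\chi(\sigma)=\tin e^\sigma$ shows that \eqref{gauge} solves \eqref{fix}.

Now let $t$ be any solution of \eqref{fix}. Then $t\ge\tin$, and inserting this in \eqref{fix} gives $t\ge\tin(1+\tau')$. So $\tau'$ is finite.

By \eqref{fix}, $t$ is nondecreasing along curves. Thus $\tin\le t\le C:=t(x)$ on the set made of $x$ and its chronological past. Every curve that ends in this set lies in it. Insert both bounds in \eqref{fix} and use \eqref{key}. After $N$ repetitions one has, on this set,
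\[
\tin\sum_{j\le N}\frac{\tau'^{\,j}}{j!}\;\le\; t\;\le\;\tin\sum_{j<N}\frac{\tau'^{\,j}}{j!}+C\,\frac{\tau'^{\,N}}{N!}.
\]
The limit $N\to\infty$ gives \eqref{gauge}.

(ii) Let $\tau'$ be differentiable at $x$. By \eqref{squeeze}, $d\tau'(v)\ge1$ for every future unit timelike vector $v$. Equality holds for the tangent of the geodesic supplied by \cite{AGH}. A covector with a positive infimum on these vectors is timelike, and its length equals that infimum. Hence $g'^{\mu\nu}\partial_\mu\tau'\partial_\nu\tau'=-1$. This is \eqref{eik}, because $g^{\mu\nu}=t^{-2}g'^{\mu\nu}$ and $dt=t\,d\tau'$.

(iii) The function $u=\ln(t/\tin)$ has a unit timelike $g'$-gradient. So $du/ds'\ge1$ along every curve. Also $u>0$, since $u$ increases from the limit $0$. Hence $u\ge\tau'$.

Follow a maximal integral curve of the gradient from $x$ into the past. Along it $du/ds'=1$, so its length is at most $u(x)$. It has no past endpoint, since Peano's theorem would continue it from there. Thus $u\to0$ along it, and its length equals $u(x)$. This gives $\tau'\ge u$.

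(iv) Insert \eqref{eik} in \eqref{V}.
\end{proof}

\emph{The law $\lambda=t_0/t$ thus follows from the scalar vacuum condition and the Big-Bang boundary value alone.} No symmetry and no restriction on the matter are needed. A change of $\tin$ only rescales $g$ by a constant.

\subsection{Consequences of Imposing the Full Vacuum Equation}

It is suggested in \cite{review,action} that $\mathcal V_{\mu\nu}=0$ may be imposed with any matter content, leaving Einstein's equation for $g$ without a cosmological term. The next result shows that this is not possible, for any choice of $\lambda$.

\begin{thm}\label{T2}
Let smooth $g$ and $t>0$ solve the field equation on a connected open set, with $\mathcal V_{\mu\nu}=0$. Then there is a constant $\varphi$ with
\begin{equation}
\nabla_\mu\nabla_\nu t=\varphi\,g_{\mu\nu},\qquad |\nabla t|^2=2\varphi t-1 .
\label{rigid}
\end{equation}
If the matter is a perfect fluid, then $(\varrho+3p)(\varrho-p)=0$ everywhere. If $T_{\mu\nu}=0$, then $g$ is flat.
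\end{thm}

\begin{proof}
The trace-free part of $\mathcal V_{\mu\nu}=0$ gives the first equation in \eqref{rigid} for some function $\varphi$. The trace gives the second. Differentiating the second and using the first yields $2t\,\nabla\varphi=0$, so $\varphi$ is constant. The Ricci identity then gives $R_{\mu\nu\rho\sigma}\nabla^\sigma t=0$.

The vector $\nabla t$ is non-null on a dense set. Indeed, if $2\varphi t=1$ on an open set, then $t$ is constant there, which forces $\varphi=0$, a contradiction. Since $R_{\mu\nu}\nabla^\nu t=0$, the Ricci tensor is degenerate on a dense set, and so everywhere.

Here the field equation is $G_{\mu\nu}=8\pi G\,T_{\mu\nu}$. For a perfect fluid, the eigenvalues of $R^\mu{}_\nu$ are therefore $-4\pi G(\varrho+3p)$ and $4\pi G(\varrho-p)$. One of them must vanish.

In vacuum, at a point where $\nabla t$ is non-null, the curvature is a Ricci-flat curvature tensor on the three-dimensional space orthogonal to $\nabla t$. Such a tensor is zero. By continuity $g$ is flat.
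\end{proof}

The tensor equation therefore excludes dust, radiation, and even the exterior field of a single mass. In flat space its solution with $\varphi=0$ makes $t$ an inertial time, which is the empty SIV model. The scalar condition \eqref{eik} is the part of that solution which survives in the presence of matter.

\subsection{Scale Invariant Cosmology without Symmetry}

Where the gauge is smooth, \eqref{eik} gives local coordinates with $g=-dt^2+h_{ij}(t,x)\,dx^idx^j$. Let $K=\frac12h^{ij}\dot h_{ij}$ be the expansion of the lines of constant $x$, and let $\sigma^2=\sigma_{ij}\sigma^{ij}$ be their squared shear.

Consider dust at rest in these coordinates. This covers all irrotational dust that emerges from a simultaneous Big Bang, until caustics form.

\begin{cor}
Such dust obeys the exact equations
\begin{equation}
\dot K-\frac Kt+\frac{K^2}{3}+\sigma^2=-4\pi G\varrho,\qquad \dot\varrho+K\varrho=\frac{\varrho}{t}.
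\label{ray}
\end{equation}
\end{cor}

\begin{proof}
In the Einstein frame, the Raychaudhuri and continuity equations are
\[
\frac{dK'}{d\tau'}+\frac{K'^2}{3}+\sigma'^2=3-4\pi G\varrho',\qquad \frac{d\varrho'}{d\tau'}+K'\varrho'=0 .
\]
Substitute $d/d\tau'=t\,d/dt$, $K'=tK-3$, $\sigma'^2=t^2\sigma^2$ and $\varrho'=t^2\varrho$.
\end{proof}

For a Friedmann metric with $H=\dot a/a$, one has $\nabla_i\nabla_jt=-Hg_{ij}$ and $\Box t=-3H$. Equation \eqref{field} becomes
\[
\frac{8\pi G\varrho}{3}=\frac{k}{a^2}+H^2-\frac{2H}{t},\qquad
-8\pi Gp=\frac k{a^2}+2\frac{\ddot a}{a}+H^2-\frac{4H}{t}.
\]
These are the cosmological equations of \cite{Maeder17,review}, so Theorem~\ref{T1} contains the homogeneous theory.

Applied to the flat dust solution $a'\propto\sinh^{2/3}(3\tau'/2)$, the gauge \eqref{gauge} gives $a=ta'\propto(t^3-\tin^3)^{2/3}$. This is the solution of Jesus \cite{Jesus} used in \cite{review}. Take $\Om=\tin^3\in(0,1)$, put $\omega=1-\Om/t^3$, and let $S=4\pi G\varrho_b$, where $\varrho_b$ is the background density. Then
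\begin{equation}
a=\frac{t^2\omega^{2/3}}{(1-\Om)^{2/3}},\quad tH=\frac2\omega>2,\quad
S=\frac32\Big(H^2-\frac{2H}t\Big),\quad \frac{\ddot a}{a}=\frac Ht-\frac S3 .
\label{bg}
\end{equation}
This background is used from now on, with $\kappa=1/t$. The present epoch is $t=1$.

\section{Comparisons and Applications}

\subsection{The Equation for the Density Fluctuations}

Write $\varrho=\varrho_b(1+\delta)$ in \eqref{ray}. The second equation gives $K-3H=-\dot\delta/(1+\delta)$. The first, minus its background value, then gives the exact relativistic equation
\begin{equation}
\ddot\delta+(2H-\kappa)\dot\delta-S\delta=S\delta^2+\frac43\frac{\dot\delta^2}{1+\delta}+(1+\delta)\sigma^2 .
\label{exact}
\end{equation}
Its right side is of second order in the perturbation. The linear equation of \cite{growth} and \cite[Sect.~3.6]{review} is instead
\begin{equation}
\mathcal L_n\delta:=\ddot\delta+\big(2H-(1+n)\kappa\big)\dot\delta-\big(S+2n\kappa(H-\kappa)\big)\delta=0,
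\label{Ln}
\end{equation}
where $n$ describes the shape of the perturbation. The two agree only for $n=0$.

The origin of the difference can be located. Since $\vec r\,'=\lambda\vec r$, the Einstein-frame time derivative at fixed $\vec r\,'$ is $\lambda^{-1}(\partial_t+\kappa\,\vec r\cdot\nabla)$. Equation (40) of \cite{growth} keeps only $\lambda^{-1}\partial_t$. The omitted piece cancels the term $\kappa\,\vec r\cdot\nabla\varrho$ in their equation (42), and that term is the source of $n$. The corrected continuity equation is
\begin{equation}
\partial_t\varrho+\nabla\cdot(\varrho\vec v)=\kappa\varrho,
\label{cont}
\end{equation}
in agreement with \eqref{ray}.

The next theorem nevertheless covers every $n\ge0$, so its conclusion does not depend on this correction.

\subsection{Exact Linear Growth within SIV}

A subscript $i$ denotes values at an initial time $t_i>\tin$, and $F$ is the Gauss hypergeometric function.

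\begin{thm}\label{T3}
For $n\ge0$, the general solution of \eqref{Ln} is
\begin{equation}
\delta=c_+\,t^{\,n-2}\,a\,F\Big(\frac23,\frac{4-n}{3};\frac83;\omega\Big)+c_-\,t^{\,n}\Big(\frac1\omega-\frac{n+1}{2}\Big).
\label{sol}
\end{equation}
Put $\varepsilon=\max(|\delta_i|,|\dot\delta_i|/H_i)$ and $m=\max(0,\frac34n-1,n-2)$. For $t_i\le t\le1$,
\begin{equation}
|\delta|\le\varepsilon\,\frac{a}{a_i}\Big(\frac{t}{t_i}\Big)^{m}\le\varepsilon\,\frac a{a_i}\,\Om^{-m/3}.
\label{bn}
\end{equation}
For $n=2$ one also has
\begin{equation}
|\delta|\le\frac{20\pi}{27\sqrt3}\;\varepsilon\,\frac a{a_i},
\label{b2}
\end{equation}
and no smaller constant works for all $\Om$ and $t_i$.
\end{thm}

\begin{proof}
The substitution $\delta=t^nD$ turns \eqref{Ln} into $\ddot D+(2H+(n-1)\kappa)\dot D=SD$. By \eqref{bg}, $t\dot\omega=3(1-\omega)$ and $t^2S=6(1-\omega)/\omega^2$. Therefore
\[
3\omega^2(1-\omega)D_{\omega\omega}+\omega\big(4+(n-5)\omega\big)D_\omega-2D=0 .
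\]
A series $\sum_j c_j\omega^j$ solves this equation when
\[
(3j-2)(j+1)\,c_j=(j-1)(3j-1-n)\,c_{j-1}.
\]
The series starting at $j=2/3$ is $\omega^{2/3}F(\frac23,\frac{4-n}3;\frac83;\omega)$. The series starting at $j=-1$ terminates and equals $1/\omega-(n+1)/2$. With $\omega^{2/3}\propto a/t^2$, this proves \eqref{sol}.

For the bounds, write $\mathcal L_ny=\ddot y+P\dot y-Qy$. Here $Q>0$, because $S>0$ and $H>\kappa$. With $\mu=\exp\int P\,dt$, any function $y$ satisfies
\begin{equation}
y(t)=y_i+\int_{t_i}^t\frac{dt_1}{\mu(t_1)}\Big[\mu_i\dot y_i+\int_{t_i}^{t_1}\mu\,(Qy+\mathcal L_ny)\,dt_2\Big].
\label{volt}
\end{equation}
This is a Volterra equation with a nonnegative kernel. By iteration, $y\ge0$ whenever $y_i$, $\dot y_i$ and $\mathcal L_ny$ are nonnegative. Apply this to $y=W\pm\delta$. It follows that $|\delta|\le W$ for every $W$ with
\[
\mathcal L_nW\ge0,\qquad W_i\ge\varepsilon,\qquad \dot W_i\ge\varepsilon H_i .
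\]

Direct substitution of \eqref{bg} gives
\begin{equation}
\mathcal L_n(a\,t^m)=\big[(4+4m-3n)\,tH+(m-2)(m-n)\big]\,a\,t^{m-2}.
\label{super}
\end{equation}
For the stated $m$, the bracket is nondecreasing in $tH$. At $tH=2$ it equals $(m+4)(m+2-n)\ge0$. So $W=\varepsilon(a/a_i)(t/t_i)^m$ is admissible. Together with $t_i>\Om^{1/3}$, this proves \eqref{bn}.

For $n=2$, let $F_2(\omega)=F(\frac23,\frac23;\frac83;\omega)$. Its Taylor coefficients are positive, so it increases from $F_2(0)=1$. By Gauss's formula it tends to
\[
F_2(1)=\frac{\Gamma(8/3)\,\Gamma(4/3)}{\Gamma(2)^2}=\frac{10}{27}\,\Gamma(\tfrac23)\,\Gamma(\tfrac13)=\frac{20\pi}{27\sqrt3}.
\]
The exact solution $W=\varepsilon(a/a_i)F_2(\omega)/F_2(\omega_i)$ is therefore admissible, which proves \eqref{b2}.

Finally take $\delta=W$ and $t=1$. As $\omega_i\to0$, one has $F_2(\omega_i)\to1$ and $\dot W_i/(H_iW_i)\to1$. As $\Om\to0$, the present value of $\omega$ tends to $1$. So the constant is optimal.
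\end{proof}

For the recombination epoch and for realistic $\Om$, the factor $t$ varies only between $\Om^{1/3}$ and $1$ while $a$ grows a thousandfold. \emph{The SIV terms change the total growth by a bounded factor, and they leave the early law $\delta\propto a$ intact.}

\subsection{Nonlinear Growth within SIV}

One may still ask whether mode coupling, shear or vorticity could restore fast growth. Consider the weak-field dust equations of \cite{review}, namely $\ddot{\vec r}=-\nabla\Phi+\kappa\dot{\vec r}$ and $\triangle\Phi=4\pi G\varrho$, together with \eqref{cont}. In comoving coordinates $x=\vec r/a$ they become, by \eqref{bg},
\begin{equation}
\ddot x+(2H-\kappa)\dot x=-\nabla\psi,\qquad \triangle\psi=S\delta,\qquad (1+\delta)\,d^3x\ \text{conserved along the flow}.
\label{EP}
\end{equation}

Work in a periodic box of any size, with $\delta_i$ of zero mean. For a scalar or matrix field, let $\|u\|=\sum_k|\hat u_k|$ be the sum of the moduli of its Fourier coefficients. Matrices carry the Frobenius norm. This norm dominates the supremum. For a periodized Gaussian overdensity with its mean subtracted, $\|\delta_i\|$ is just the central contrast.

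\begin{thm}\label{T4}
Let the initial density and velocity be arbitrary, with
\[
0<\varepsilon:=\max\big(\|\delta_i\|,\ \|\nabla\dot x_i\|/H_i\big)<\infty,
\]
and put $Y=\varepsilon\,a/a_i$. As long as $Y<1/(2e)$, the solution of \eqref{EP} exists, no shell crossing occurs, and
\begin{equation}
\sup_x|\delta|\le\frac{e^{f}-1}{2-e^{f}},\qquad\text{where}\quad f\,e^{-2f}=Y,\quad 0<f<\tfrac12 .
\label{nl}
\end{equation}
In particular, $|\delta|<1$ everywhere as long as $Y\le0.18$.
\end{thm}

\begin{proof}
\emph{Step 1: Lagrangian equations.} Label the particles by their initial positions $q$, and write $x=q+\xi(q,t)$. Put
\[
A=\nabla_q\xi,\qquad J=\det(I+A),\qquad B=-\nabla_q\big[(\nabla\psi)(q+\xi)\big].
\]
Then $1+\delta=(1+\delta_i)/J$, and
\begin{equation}
\ddot A+(2H-\kappa)\dot A=B,\qquad A_i=0,\qquad \dot A_i=\nabla\dot x_i .
\label{ode}
\end{equation}
The Eulerian gradient of the force is $B(I+A)^{-1}$. It must be symmetric and have trace $-S\delta$. These two conditions are equivalent to
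\begin{equation}
\begin{aligned}
\tr B&=S(J-1-\delta_i)-\tr\big[B(\adj(I+A)-I)\big],\\
B-B^T&=B^TA-A^TB,
\end{aligned}
\label{alg}
\end{equation}
where $\adj$ is the adjugate matrix.

\emph{Step 2: solving for $B$.} Both $A$ and $B$ are gradients. We seek them in the Banach space $\mathcal G$ of real fields of the form $\sum_{k\ne0}(u_k\otimes e_k)\,e^{ik\cdot q}$, with $e_k=k/|k|$ and norm $\sum_k|u_k|$.

Denote modes of $A$ by $u_j\otimes e_j$ and a mode of $B$ by $v\otimes e_0$. Write $[\cdot,\cdot,\cdot]$ for the triple product, and suppress the exponentials. Then
\begin{align*}
J-1&=\sum u_1\cdot e_1+\tfrac12\sum(u_1\times u_2)\cdot(e_1\times e_2)\\
&\quad+\tfrac16\sum[u_1,u_2,u_3]\,[e_1,e_2,e_3],\\
\tr\big[B(\adj(I+A)-I)\big]&=\sum(v\times u_1)\cdot(e_0\times e_1)+\tfrac12\sum[v,u_1,u_2]\,[e_0,e_1,e_2],\\
B^TA-A^TB&=\sum(v\cdot u_1)(e_0\otimes e_1-e_1\otimes e_0).
\end{align*}
The second formula is the derivative of the nonlinear part of the first in the direction $B$.

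Every term vanishes when its wave vectors add to zero, so all three fields have zero mean. At total wave vector $k=k_0+k_1\ne0$, one has $k_0\otimes k_1-k_1\otimes k_0=k_0\otimes k-k\otimes k_0$. Hence each term of the last sum has the form $b\otimes e_k-e_k\otimes b$, with $b\perp e_k$ and $|b|\le|v||u_1|$.

For a mode $v_k\otimes e_k$ of $B$, the trace gives the component of $v_k$ along $e_k$. The antisymmetric part has the form just found and gives the transverse component. Thus \eqref{alg} is equivalent to a linear equation $B=B_0+\mathcal N_AB$ in $\mathcal G$. With $\alpha=\|A\|$,
\[
\|B_0\|\le S\big(\|\delta_i\|+\alpha+\tfrac12\alpha^2+\tfrac16\alpha^3\big),\qquad
\|\mathcal N_A\|\le\sqrt2\,\alpha+\tfrac12\alpha^2 .
\]
The factor $\sqrt2$ arises because the two bilinear terms contribute orthogonal components, each of modulus at most $|v||u_1|$.

For $\alpha\le\frac12$ one has $\|\mathcal N_A\|<0.84$. So $B$ is a bounded Lipschitz function of $A$ on this ball, on compact time intervals. By Picard's theorem, \eqref{ode} has a unique solution in $\mathcal G$, which continues as long as $\alpha<\frac12$.

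During that time $\sup|A|<1$, so $q\mapsto x$ is a diffeomorphism. The field $B$ determines the force up to a spatial constant, which we fix by requiring zero mean in $x$. By \eqref{alg}, this force is $-\nabla\psi$ with $\triangle\psi=S\delta$. We have therefore solved \eqref{EP}.

\emph{Step 3: comparison.} Put $w=\|\delta_i\|+\alpha$. For $w<\frac12$,
\[
\|B\|\le S\,\frac{w+w^2/2+w^3/6}{1-\sqrt2\,w-w^2/2}\le S\,\frac{w}{1-2w}.
\]
The last step holds because
\[
\big(1+\tfrac12w+\tfrac16w^2\big)(1-2w)=1-\tfrac32w-\tfrac56w^2-\tfrac13w^3\le1-\sqrt2\,w-\tfrac12w^2 .
\]
Integrating \eqref{ode} with $\mu=a^2/t$ gives
\begin{equation}
w(t)\le\varepsilon+\int_{t_i}^t\frac{dt_1}{\mu(t_1)}\Big[\mu_i\,\varepsilon H_i+\int_{t_i}^{t_1}\mu\,S\,\frac{w}{1-2w}\,dt_2\Big].
\label{ineq}
\end{equation}

The function $f(Y)$ in \eqref{nl} is the inverse of an increasing concave function, so it is increasing and convex. It satisfies $f>Y$ and $Yf_Y=f/(1-2f)$. Equation \eqref{super} with $n=m=0$ gives $\ddot Y+(2H-\kappa)\dot Y\ge SY$. Therefore
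\[
\ddot f+(2H-\kappa)\dot f\ \ge\ f_Y\,SY+f_{YY}\dot Y^2\ \ge\ S\,\frac f{1-2f},
\]
with $f_i>\varepsilon$ and $\dot f_i\ge\varepsilon H_i$.

So $f$ satisfies the strict reverse of \eqref{ineq}. At a first time with $w=f$, the two inequalities would contradict each other, since $w/(1-2w)$ is increasing. Hence $w<f<\frac12$, and the solution continues while $Y<1/(2e)$.

\emph{Step 4: the density.} The expansion of $J$ gives $|J-1|\le e^\alpha-1$. Therefore
\[
|\delta|=\frac{|1+\delta_i-J|}{J}\le\frac{\|\delta_i\|+e^\alpha-1}{2-e^\alpha}\le\frac{e^w-1}{2-e^w},
\]
which proves \eqref{nl}. The bound in \eqref{nl} is below $1$ when $f<\ln\frac32$. This holds for $Y<\frac49\ln\frac32=0.1802\ldots$
\end{proof}

The bound \eqref{nl} equals $Y+O(Y^2)$. Its leading coefficient cannot be lowered, because the growing mode is asymptotically proportional to $a$ at early times.

\subsection{Comparison with the Published Growth Curves}

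Figures 6 and 7 of \cite{review} start from $\delta_i=10^{-5}$ at $z=1376$ with the Einstein--de Sitter slope, $d\ln\delta/d\ln a=1$. This means $\varepsilon=10^{-5}$ and $\varepsilon a/a_i\le0.01377$ up to the present. Table~\ref{tab} lists the resulting limits.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
Equation & Range of $\Om$ & Source & Bound on $|\delta|$ up to today\\
\hline
Linear, $n=0,1$ & all & \eqref{bn} & $0.014$\\
Linear, $n=2$ & all & \eqref{b2} & $0.019$\\
Linear, $n=3$ & $\ge0.1$ & \eqref{bn} & $0.036$\\
Linear, $n=5$ & $\ge0.1$ & \eqref{bn} & $0.14$\\
Nonlinear, any shape & all & \eqref{nl} & $0.015$\\
\hline
\end{tabular}
\caption{\small Upper bounds for $\varepsilon=10^{-5}$ at $z=1376$. In the last row, $f<0.0142$.}
\label{tab}
\end{table}

The published curves for $n=2$ reach the nonlinear regime well before today, the earliest near $z=18$. At that redshift, \eqref{b2} gives $\delta<10^{-3}$ for every $\Om$. \emph{Those curves therefore cannot be solutions of \eqref{Ln} on the background \eqref{bg}.} By Theorem~\ref{T4}, reaching $|\delta|=1$ by $z=10$ requires
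\[
\varepsilon>0.18\times\frac{11}{1377}>1.4\times10^{-3},
\]
which is more than a hundred times the amplitude assumed.

I have not established the cause of the numerical discrepancy. One possibility is the origin of time. If $\kappa$ is replaced by $1/(t-\tin)$ on the same background, then \eqref{Ln} with $n=2$ gives the early exponent $s=2+\sqrt{5/2}\approx3.58$, which lies in the published range. That replacement is inconsistent with the background, which requires $\kappa=1/t$.

\section{Conclusions and Outlook}

The central theorem of the SIV paradigm holds far beyond the Friedmann models. \emph{Every spacetime of finite age has exactly one SIV gauge for each value of $\tin$}, given by \eqref{gauge}. For a regular cosmological time, this gauge obeys the scalar vacuum condition almost everywhere. Where it is smooth, it gives the field equation \eqref{field}, with no cosmological constant. The tensor vacuum equation cannot serve this purpose, since it forbids ordinary matter.

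The same framework settles the growth of density fluctuations on the flat dust background. The published linear equation has the closed solution \eqref{sol}, and the nonlinear evolution obeys \eqref{nl}. \emph{Scale invariance does not supply the growth that was proposed as a substitute for dark matter.}

Three limits of these results should be noted. The gauge may fail to be smooth where maximizing geodesics meet, and \eqref{field} is asserted only away from such points. Theorem~\ref{T4} concerns the weak-field dust equations. Its norm can greatly exceed the root-mean-square amplitude of a random field with many modes, in which case Theorem~\ref{T3} with $n=0$ still applies to each linear mode.

Since \eqref{gauge} converts any perturbed Big-Bang solution of Einstein's equation into an SIV solution, it supplies the gravitational part of the microwave background calculation called for in \cite{review}. That calculation also needs a rule stating which of the two metrics governs atomic processes. The field equations do not provide this rule.

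\end{document}
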